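\documentclass[12pt]{iopart}

\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}\,}
\newtheorem{result}{Result}

\begin{document}

\title[]{Photon cost of squeezed Schr\"{o}dinger cats in a lossy tunable Kerr cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many intracavity photons are needed to prepare a squeezed Schr\"{o}dinger cat of amplitude $\alpha$, with infidelity $\eps$, in a cavity with Kerr constant $\chi$ and loss rate $\kappa$. For a weak nonlinearity the answer is $(\kappa/\chi)(\alpha/\eps)^{1+o(1)}$. We first show that three frequency steps suffice if about $\pi\kappa(1+4\alpha^2)/(3\chi\eps)$ photons are available. We then construct a driven protocol that lowers the dependence on $\alpha$ from quadratic to almost linear. Finally, we prove that every combination of frequency modulation, coherent driving and parametric driving needs at least a constant times $\kappa\alpha/(\chi\eps)$ photons. This bound comes with a speed limit and extends to every pure non-Gaussian state of finite energy.
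\end{abstract}

\section{Introduction}

Superpositions of coherent states are a resource for optical quantum computation \cite{ralph}. Their squeezed versions can better withstand loss \cite{lejeannic} and can be converted into grid states \cite{vasconcelos}. A Kerr medium of strength $\chi$ produces such a superposition deterministically at the time $\pi/(2\chi)$ \cite{yurke}. Le\'on-Montiel and Moya-Cessa \cite{source} showed that a shift of the cavity frequency adds a tunable amount of squeezing to it. Their exact solution assumes a lossless cavity and a Kerr term built from the ladder operators of the Lewis--Ermakov invariant, which depend on the history of the modulation. It also keeps the waiting time $\pi/(2\chi)$, which is prohibitive when the loss rate $\kappa$ exceeds $\chi$.

Several schemes compensate for a weak nonlinearity by temporarily storing a large number $N$ of photons. Large displacements give universal control at rates of order $\chi\sqrt N$ \cite{lingenfelter,yuan}. Displacement combined with squeezing gives a cubic phase gate, whose reported error corresponds to $N^{-2/3}$ \cite{yanagimoto}. Squeezing also amplifies cross-Kerr couplings \cite{bartkowiak}. Using Hamiltonian amplification \cite{arenz}, Tiwari and co-workers \cite{tiwari1,tiwari2} showed that the coupling then grows faster than the loss, so that the error of a two-mode gate on few-photon inputs falls as $N^{-1}$. This is the best scaling known to us. These works analyze particular protocols, and they do not say whether another drive could do better or how the cost must grow with the size of the state. Matching bounds have been obtained for the duration of phase gates driven through a qubit \cite{yang}, but we know of none for a lossy Kerr cavity.

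Here we answer both questions for squeezed cats. For a weak nonlinearity, the least photon number $N_{\min}$ that gives amplitude $\alpha\ge1$ with a small infidelity $\eps$ obeys
\begin{equation}\label{main}
c\,\frac{\kappa}{\chi}\,\frac{\alpha}{\eps}\;\le\;N_{\min}\;\le\;C_\eta\,\frac{\kappa}{\chi}\left(\frac{\alpha}{\eps}\right)^{1+\eta}
\end{equation}
for every $\eta>0$. The constant $c>0$ is absolute, and $C_\eta$ depends only on $\eta$.

Section \ref{sect:model} defines the model and the photon count. Section \ref{sect:gen} gives two protocols, the second of which yields the upper bound in Eq.~(\ref{main}). Section \ref{sect:husimi} derives the lower bound from the motion of the Husimi distribution. Section \ref{sect:conc} collects the results and their limitations.

\section{The model}\label{sect:model}

We consider one cavity mode, with $\hbar=1$, $\hat a=(\hat q+i\hat p)/\sqrt2$ and $\hat n=\hat a^\dagger\hat a$. Its state obeys
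\begin{equation}\label{master}
\dot\varrho=-i[\hat H,\varrho]+\kappa\mathcal D[\hat a]\varrho,\qquad
\hat H=\hat H_2(t)+\chi\hat n^2,
\end{equation}
where $\chi>0$ and $\mathcal D[\hat a]\varrho=\hat a\varrho\hat a^\dagger-(\hat a^\dagger\hat a\varrho+\varrho\hat a^\dagger\hat a)/2$. In contrast with Ref.~\cite{source}, the operator $\hat a$ is fixed. The control $\hat H_2(t)$ is any Hermitian polynomial of degree at most two in $\hat q$ and $\hat p$, with piecewise continuous coefficients. Its strength is not restricted, and we admit finitely many instantaneous Gaussian unitaries as idealized short pulses. The initial state is Gaussian.

The Kerr term conserves $\hat n$ and loss lowers it. Hence $d\av{(\hat n+1)^k}/dt\le c_k(t)\av{(\hat n+1)^k}$, with $c_k$ determined by $\hat H_2$ alone. All moments therefore stay finite, which justifies the manipulations of polynomial operators below.

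Let $\hat S(r)=\exp[r(\hat a^2-\hat a^{\dagger2})/2]$, let $\hat\Pi=(-1)^{\hat n}$, and let
\begin{equation}
\hat K=\exp(-i\pi\hat n^2/2)=\frac{1-i}{2}+\frac{1+i}{2}\,\hat\Pi .
\end{equation}
Note that $\hat K$ commutes with every operator that conserves parity. The target is the squeezed cat
\begin{equation}
\ket{\Psi_{\alpha,r}}=\hat S(r)\hat K\ket{\alpha}
=\hat S(r)\left[\frac{1-i}{2}\ket{\alpha}+\frac{1+i}{2}\ket{-\alpha}\right],\qquad\alpha>0 .
\end{equation}

We say that a protocol of duration $T$ prepares $\ket\Psi$ \emph{with error $\eps$ and $N\ge1$ photons} if $\bra\Psi\varrho(T)\ket\Psi\ge1-\eps$ and if, at every time, $\varrho(t)$ lies within $2\sqrt\eps$ in trace norm of a state with $\av{\hat n}\le N$. The second condition holds in particular when $\Tr[\varrho(t)\hat n]\le N$ throughout. The tolerance discounts improbable high-energy tails, which sequences of nonlinear gates can amplify strongly.

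We will need one estimate for the effect of loss. Let $\ket{\psi(t)}$ be a piecewise smooth path of unit vectors with $\varrho(0)=\ket{\psi(0)}\bra{\psi(0)}$. We call it a comparison path. Its \emph{defect} $\delta$ is $\int_0^T\Vert(i\partial_t-\hat H)\psi\Vert\,dt$ plus the sum of the norms of its jumps, not counting the applied Gaussian unitaries. Put $\Lambda=\kappa\int_0^T\bra\psi\hat n\ket\psi\,dt$.

The no-jump vector, defined by $\dot\phi=-(i\hat H+\kappa\hat n/2)\phi$ and $\phi(0)=\psi(0)$, satisfies $\varrho\ge\ket\phi\bra\phi$. With $o=\mathrm{Re}\av{\psi\vert\phi}$, it also satisfies
\[
\kappa\int_0^t\bra\phi\hat n\ket\phi\,dt'=1-\Vert\phi\Vert^2\le1-o^2\le2(1-o).
\]
Integrating $\dot o$ and applying the Cauchy--Schwarz inequality gives
\[
1-o\le\delta+\frac12\sqrt{2\Lambda(1-o)}\le\delta+\frac\Lambda4+\frac{1-o}{2}.
\]
Since $\bra\psi\varrho\ket\psi\ge o^2\ge1-2(1-o)$, we conclude that, for all $t\le T$,
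\begin{equation}\label{loss}
1-\bra{\psi(t)}\varrho(t)\ket{\psi(t)}\le\kappa\int_0^T\bra\psi\hat n\ket\psi\,dt'+4\delta .
\end{equation}
Global phases and additive constants in Hamiltonians are omitted from now on.

\section{Generation of squeezed cats in the presence of loss}\label{sect:gen}

\subsection{Three frequency steps}\label{sect:steps}

We begin with the control used in Ref.~\cite{source},
\begin{equation}\label{tunable}
\hat H_2(t)=\frac12\left[\hat p^2+\Omega^2(t)\hat q^2\right],
\end{equation}
in units of the initial frequency. For large changes of $\Omega$, it is best read as the rotating-frame Hamiltonian of a parametrically modulated cavity, with detuning $(1+\Omega^2)/2$ and two-photon amplitude $(\Omega^2-1)/4$. We combine three known ideas: squeezing by frequency jumps \cite{janszky}, amplification by averaging over the squeezing axis \cite{arenz,tiwari1}, and compression of the cat against loss \cite{lejeannic}. In this subsection $O(\chi)$ refers to $\chi\to0$ with $\alpha$, the frequencies and $\kappa/\chi$ fixed.

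At a constant frequency $\Omega=e^{2\xi}$ we have
\begin{eqnarray}
\hat S^\dagger(\xi)\hat H\hat S(\xi)&=&\Omega\hat n+\frac\chi4\left[(2\hat n+1)\cosh2\xi-1-(\hat a^2+\hat a^{\dagger2})\sinh2\xi\right]^2\nonumber\\
&=&\hat H_d+\chi\hat V .
\end{eqnarray}
Here $\hat V=\sum_{k=\pm2,\pm4}\hat V_k$, where $\hat V_k$ changes the photon number by $k$. Using $\hat a^2\hat a^{\dagger2}+\hat a^{\dagger2}\hat a^2=2(\hat n^2+\hat n+1)$, the diagonal part is
\begin{equation}\label{gain}
\hat H_d=\Omega'\hat n+\chi G\hat n^2,\qquad G=\frac{3\Omega^2+2+3\Omega^{-2}}{8},
\end{equation}
with $\Omega'=\Omega+\chi(G-\cosh2\xi)$.

To bound the effect of $\hat V$, set $\hat Y=-(\chi/\Omega)\sum_k\hat V_k/k$, so that $[\hat Y,\Omega\hat n]=\chi\hat V$. For $\psi_d=e^{-i\hat H_dt}\psi_0$, where $\psi_0$ has finite moments,
\[
(i\partial_t-\hat H_d-\chi\hat V)(1+\hat Y)\psi_d=\left([\hat Y,\hat H_d-\Omega\hat n]-\chi\hat V\hat Y\right)\psi_d .
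\]
The photon distribution of $\psi_d$ is constant. The right-hand side is therefore $O(\chi^2)$, and $\hat Y\psi_d$ is $O(\chi)$, uniformly in time. Thus $\hat H_d$ gives the lossless evolution up to $O(\chi)$ for times of order $1/\chi$. We recover the structure found in Ref.~\cite{source}, but with $\chi$ replaced by $\chi G$.

Now put $w=\sqrt{1+4\alpha^2}$, choose $\Omega\ge we^{2|r|}$, and apply to $\ket\alpha$ the successive frequencies
\begin{equation}\label{steps}
\Omega_1=\sqrt{\Omega/w},\qquad\Omega_2=\Omega,\qquad\Omega_3=e^r\Omega_1 ,
\end{equation}
all of which lie in $[1,\Omega]$. Steps $j=1,3$ last a quarter period, $\pi/(2\Omega_j)$. Without loss they apply $\hat S(\ln\Omega_j)\hat F$ up to $O(\chi)$, where $\hat F=e^{-i\pi\hat n/2}$. Step 2 lasts for the largest time $T_2\le\pi/(2\chi G)$ at which $\Omega'T_2$ is an odd multiple of $\pi$. Then $\chi GT_2=\pi/2+O(\chi)$, and this step applies $\hat S(\xi)\hat\Pi\hat K\hat S^\dagger(\xi)=\hat\Pi\hat K$ up to $O(\chi)$. Since $\hat F\hat S(\xi)=\hat S(-\xi)\hat F$ and $\hat F^2=\hat\Pi$, the lossless output is, up to $O(\chi)$,
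\begin{equation}
\hat S(\ln\Omega_3)\hat F\,\hat\Pi\hat K\,\hat S(\ln\Omega_1)\hat F\ket\alpha=\ket{\Psi_{\alpha,r}} .
\end{equation}

To count photons, with loss included, we follow the energy $E=\av{\hat H_2+\chi\hat n^2}$, with $\hat H_2$ exactly as in Eq.~(\ref{tunable}). It satisfies $E\ge\av{\hat n}+1/2$, and during step $j$ Eq.~(\ref{master}) gives $\dot E\le\kappa(1+\Omega_j^2)/4$. Let $N_0=\Omega w/2$.

In step 1, $E\le(1+\Omega w)/4+O(\chi)\le N_0+O(\chi)$. The fourth moments in this step are bounded uniformly in $\chi$, so the second moments follow the harmonic motion up to $O(\chi)$. They end at $\av{\hat q^2}=w/(2\Omega)$ and $\av{\hat p^2}=\Omega w/2$. Step 2 thus starts with $E=N_0+O(\chi)$, and it adds at most $\kappa(1+\Omega^2)T_2/4\le\pi\kappa/(2\chi)$. The jump to $\Omega_3\le\Omega$ cannot raise $E$, and step 3 adds $O(\chi)$.

Finally, we apply Eq.~(\ref{loss}) to the exact lossless solution, which has $\av{\hat n}\le N_0$ for small $\chi$, followed by a jump of size $O(\chi)$ to the target. Since $G>3\Omega^2/8$, we arrive at the following statement.

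\begin{result}\label{res:steps}
Fix $\alpha$, $r$, $\kappa/\chi$ and $N_0\ge(1+4\alpha^2)e^{2|r|}/2$. For sufficiently small $\chi$, the steps (\ref{steps}) with $\Omega=2N_0/w$ keep $\Tr[\varrho\hat n]\le N_0+\pi\kappa/(2\chi)$ at all times. They produce $\ket{\Psi_{\alpha,r}}$ with infidelity and duration
\begin{equation}\label{res1}
\eps\le\frac{\pi(1+4\alpha^2)}{3}\frac{\kappa}{\chi N_0}+O(\chi),\qquad
T\le\frac{\pi(1+4\alpha^2)}{3\chi N_0^2}.
\end{equation}
\end{result}

No restriction on $\kappa/\chi$ is needed. Multiplying $\hat H_2$ by a large constant is equivalent, after a rescaling of time, to reducing $\chi$ and $\kappa$ together. With general controls, the term $O(\chi)$ can therefore be made arbitrarily small for any given medium.

\subsection{Large cats at almost linear cost}\label{sect:large}

The cost in Eq.~(\ref{res1}) is quadratic in $\alpha$. To lower it, we prepare a small cat and push its components apart with a polynomial phase gate. We build that gate from commutators, in the spirit of Refs.~\cite{lloyd,childs}. The main obstacle is that the Kerr evolution cannot be run backwards.

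Let $\alpha\ge1$, $0<\eps\le1$, $0<\eta\le1$ and $Z=\alpha/\eps$. In this subsection $C$ and the constants in $O(\cdot)$ depend only on $\eta$. We start from the vacuum, and assume that $N$ is at least the mean photon number of the target and that
\begin{equation}\label{budget}
N\ge CZ^{1+3\eta}\left(\kappa/\chi+\sqrt{\alpha\eps}\right)
\end{equation}
with $C$ large. If $\alpha\le Z^\eta$, then $\alpha^2\le\alpha Z^\eta$. In that case Result \ref{res:steps} with $r=0$ and $N_0=N/2$, followed by $\hat S(r)$, already gives error $\eps$ in a time $O(\alpha Z^\eta/\chi N^2)$. We therefore assume $\alpha>Z^\eta$ and define
\[
q_0=Z^\eta,\quad p_0=\sqrt{2\alpha^2-q_0^2},\quad\hat X=\frac{\hat q}{q_0},\quad\hat P=\frac{\hat p}{p_0},\quad h=\frac1{q_0p_0}.
\]
Then $[\hat X,\hat P]=ih$ and $1\le1/h\le\sqrt2\,\alpha Z^\eta$.

\emph{The ideal push.} Fix an integer $k\ge\max(2,1/\eta)$. Let $\Phi(x)=\sum_jf_jx^j$ be the even polynomial of degree $2k$ with $\Phi(0)=0$ and
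\[
\Phi'(x)=\int_0^x(1-y^2)^{k-1}dy\Big/\int_0^1(1-y^2)^{k-1}dy .
\]
The polynomial $\Phi(x)-\Phi(1)-(x-1)$ is divisible by $(x-1)^{k+1}$. In the coherent state $\ket{q_0/\sqrt2}$, the variable $\hat X-1$ is a centered Gaussian of variance $1/(2q_0^2)$. On this state, $e^{i\Phi(\hat X)/h}$ therefore acts as $e^{ip_0\hat q}$ up to an error $O(h^{-1}q_0^{-k-1})=O(\alpha/Z)$. Because $\Phi$ is even, the gate commutes with $\hat K$, and so
\begin{equation}\label{push}
e^{i\Phi(\hat X)/h}\hat K\ket{q_0/\sqrt2}=\hat K\ket{(q_0+ip_0)/\sqrt2}+O(\eps).
\end{equation}
The cat on the right has amplitude $\alpha$. A rotation and $\hat S(r)$ turn it into the target.

We call a family of states \emph{regular} if every polynomial in $\hat X$ and $\hat P$, applied to them, gives vectors whose norm is bounded in terms of that polynomial and $\eta$ only. The small cats $\hat K\ket{q_0/\sqrt2}$ are regular. Let $\ell$ be a real linear form in $\hat X$ and $\hat P$, and let $\ell'$ be another with $[\ell,\ell']=ih$. For a real polynomial $g$, conjugation by $e^{ig(\ell)/h}$ fixes $\ell$ and shifts $\ell'$ by $\pm g'(\ell)$. A bounded number of such gates, with bounded degrees and coefficients, thus preserves regularity.

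\emph{Synthesis without inverses.} Our elementary gates are
\begin{equation}\label{gate}
\hat E_\ell(s)=\exp\left[-i\left(s\ell^3+s^2\ell^4\right)/h\right],\qquad s>0 .
\end{equation}
Their quartic part always has the sign of $\chi$. We claim that, for all integers $j\ge3$ and $J\ge1$ and every real $f$, there is a finite product $\hat W(s)$ of gates $\hat E_\ell(bs)$ such that
\begin{equation}\label{word}
\left\Vert\left[\hat W(s)-\exp\left(ifs^{j-2}\hat X^j/h\right)\right]\psi\right\Vert\le C's^{J+1}/h
\end{equation}
for $s\le1$ and regular $\psi$. The forms $\ell$, the numbers $b>0$ and the constant $C'$ are independent of $s$ and $h$. The proof adapts an argument from control theory on nilpotent groups \cite{hilgert}.

Treat $h$ as a commuting variable and write $\{A,B\}=[A,B]/(ih)$. Let $\mathcal G_1$ be the real span of the cubes $\ell^3$, and let $\mathcal G_{m+1}$ be the span of $\{\mathcal G_1,\mathcal G_m\}$. These are finite-dimensional spaces of polynomials in $\hat X$, $\hat P$ and $h$. By the Jacobi identity, $\{\mathcal G_m,\mathcal G_{m'}\}\subset\mathcal G_{m+m'}$. The identities
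\[
6\ell\ell'\ell=(\ell+\ell')^3-(\ell-\ell')^3-2\ell'^3,\qquad\{\ell^j,\ell\ell'\ell\}=j\ell^{j+1}
\]
show that $\ell^j\in\mathcal G_{j-2}$ for $j\ge3$.

Consider the formal exponentials $e^{-iA/h}$ with generator $A\in s\mathcal G_1+\dots+s^J\mathcal G_J$. They form a group under the Baker--Campbell--Hausdorff product truncated after order $s^J$, and both the gates and the target of Eq.~(\ref{word}) define elements of it. We show by induction on $J$ that products of gates exhaust this group. For $J=1$ this holds because every element of $\mathcal G_1$ is a sum of cubes.

Suppose it holds for $J-1$. Every group element is then a product of gates up to a factor with generator in $s^J\mathcal G_J$, and such factors are central. Let $\mathcal C$ be the set of $D\in\mathcal G_J$ for which the generator $s^JD$ is realized by a product of gates. It suffices to prove $\mathcal C=\mathcal G_J$. The set $\mathcal C$ is closed under addition. It is also closed under multiplication by positive numbers, through $s\to bs$, so it is a convex cone.

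Take $A\in\mathcal G_1$ and $B\in\mathcal G_{J-1}$. Choose products $U_\pm$ and $V_\pm$ that realize the generators $\pm sA$ and $\pm s^{J-1}B$ up to central factors. For every positive integer $m$, the product $U_+^mV_+^mU_-^mV_-^m$ has generator
\[
s^J\left(m^2\{A,B\}+mD_0\right),
\]
where $D_0$ collects the four central factors. Dividing by $m^2$ and letting $m\to\infty$ shows that $\{A,B\}$ lies in the closure of $\mathcal C$. These brackets come with both signs and span $\mathcal G_J$, so $\mathcal C$ is dense. A dense convex subset of a finite-dimensional space is the whole space, and the induction is complete.

Now choose $\hat W$ so that $\hat U(s)=\exp(-ifs^{j-2}\hat X^j/h)\hat W(s)$ is the identity in the truncated group. By the conjugation rule above, $ih\hat U^\dagger\partial_s\hat U$ is exactly a polynomial in $\hat X$, $\hat P$, $h$ and $s$. By the choice of $\hat W$, this polynomial is divisible by $s^J$. Hence $\Vert\partial_s\hat U\psi\Vert\le C's^J/h$, and integration from $s=0$ proves Eq.~(\ref{word}).

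We take $1/s=\lceil Z^{\eta/(2k)}\rceil$. The quadratic term of $\Phi$ is a Gaussian gate. Each remaining term $f_j\hat X^j$ is applied by repeating its product $\hat W(s)$ exactly $s^{2-j}$ times. In all, this takes $O(s^{2-2k})$ elementary gates.

The comparison path follows the gates (\ref{gate}) during each repetition and then jumps to the ideal result of that repetition. Every ideal result has the form $e^{ig(\hat X)/h}\hat K\ket{q_0/\sqrt2}$ with bounded coefficients, so this whole part of the path is regular. Its jumps add up to $O(s^{J+3-2k}/h)$. This is $O(\eps)$ once $(J+3-2k)\eta\ge6k$, because $1/h\le\sqrt2Z^2$ and $\eps\ge1/Z$.

\emph{Realization in the cavity.} It remains to produce $\hat E_\ell(s)$; the fixed factors $b$ only change constants. For a constant $\gamma>0$, the operators
\[
\hat x=\gamma\sqrt N\left(s\ell+\frac14\right),\qquad\hat y=\frac{\ell'}{\gamma\sqrt N\,sh}
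\]
form a canonical pair. A Gaussian unitary maps them to the cavity quadratures, and we merge all Gaussian unitaries between consecutive gates into one. On regular states the cavity then holds $O(\gamma^2N+1/(\gamma^2Ns^2h^2))$ photons on average. This is at most $N$ if $\gamma$ is small and $Nsh$ is large, and Eq.~(\ref{budget}) guarantees the latter. The Kerr term becomes
\[
\chi\hat n^2=\frac{\chi\gamma^4N^2s^2}{4}\left(s\ell^3+s^2\ell^4\right)+\frac\chi4\left(\hat x^2\hat y^2+\hat y^2\hat x^2+\hat y^4\right)+\dots,
\]
where the dots stand for terms of degree at most two, which we cancel with $\hat H_2$. The first term generates $\hat E_\ell(s)$ in the time $4/(\chi\gamma^4N^2s^2h)$. The second has norm $O(\chi/s^2h^2)$ on regular states. Summing over all gates, the duration and the additional defect are
\begin{eqnarray}
T&=&O\left(\frac{s^{-2k}}{\chi N^2h}\right)=O\left(\frac{\alpha Z^{2\eta}}{\chi N^2}\right),\label{time}\\
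\delta&=&O\left(\frac{s^{-2k-2}}{N^2h^3}\right)=O\left(\frac{\alpha^3Z^{5\eta}}{N^2}\right).
\end{eqnarray}

The initial small cat is supplied by Result \ref{res:steps} with $r=0$ and $N_0=N/2$, together with its comparison path. That stage takes a time $O(q_0^2/\chi N^2)$, which fits within Eq.~(\ref{time}), and its defect can be made smaller than $\eps$. A last jump, given by Eq.~(\ref{push}), ends the path on the target.

The complete path has $\av{\hat n}\le N$. By Eq.~(\ref{budget}), both its defect and $\kappa NT$ are $O(\eps)$. Equation (\ref{loss}) then shows that $\varrho(t)$ follows it with infidelity $O(\eps)$ at all times. Infidelity $\eps$ with a pure state implies a trace-norm distance of at most $2\sqrt\eps$. Rescaling $\eps$ and $\eta$ by constants, we obtain the following.

\begin{result}\label{res:large}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $\alpha\ge1$ and $0<\eps\le1$, let $N$ be at least the mean photon number of $\ket{\Psi_{\alpha,r}}$, and suppose that
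\begin{equation}\label{res2}
N\ge C_\eta\left(\frac\alpha\eps\right)^{1+\eta}\left(\frac\kappa\chi+\sqrt{\alpha\eps}\right).
\end{equation}
Then $\ket{\Psi_{\alpha,r}}$ can be prepared from the vacuum with error $\eps$ and $N$ photons, in a time $T\le C_\eta(\alpha/\eps)^\eta\,\alpha/(\chi N^2)$.
\end{result}

\section{Husimi phase-space distribution and the lower bound}\label{sect:husimi}

We now consider an arbitrary protocol. Loss can remove entropy as well as create it, so errors need not accumulate over the whole evolution. We will isolate a final interval on which they do, and show that the Kerr term must reshape the state during that interval.

Let the target $\ket\Psi$ be any pure non-Gaussian state of finite energy. Let $M$ be the square root of the determinant of its covariance matrix. Only Gaussian states saturate the Robertson--Schr\"odinger relation, so $M>1/2$ and
\[
d=\frac18\left(1-\frac1{2M}\right)>0 .
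\]

\emph{Removing the controls.} Write $\chi\hat n^2=\chi\hat a^{\dagger2}\hat a^2+\chi\hat n$ and absorb the last term into $\hat H_2$. Let $\hat U(t)=\hat D(\beta)\hat U_2(t)$, where $\hat D$ is the displacement operator, $\hat U_2$ evolves with the homogeneous quadratic part of $\hat H_2$, and
\[
i\dot\beta=\partial H_2(\beta,\beta^*)/\partial\beta^*+2\chi|\beta|^2\beta-i\kappa\beta/2 .
\]
The cubic term conserves $|\beta|$, so this equation has global solutions. Instantaneous Gaussian unitaries are absorbed into $\hat U$. We fix $\hat U$ at the \emph{final} time, by requiring that $\hat U^\dagger(T)\ket\Psi$ have zero mean and covariance matrix $M$ times the identity.

We have $\hat U^\dagger\hat a\hat U=\beta+\hat A$, with $\hat A=u\hat a+v\hat a^\dagger$ and $\sigma\equiv|u|^2+|v|^2\ge1$. The choice of $\beta$ cancels all linear terms, and $\tilde\varrho=\hat U^\dagger\varrho\hat U$ is a continuous solution of
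\begin{eqnarray}
\dot{\tilde\varrho}&=&-i\chi[\hat H_4,\tilde\varrho]+\kappa\mathcal D[\hat A]\tilde\varrho,\label{frame}\\
\hat H_4&=&\hat A^{\dagger2}\hat A^2+\left(2\beta\hat A^{\dagger2}\hat A+\beta^2\hat A^{\dagger2}+\mathrm{h.c.}\right)+4|\beta|^2\hat A^\dagger\hat A .\nonumber
\end{eqnarray}

\emph{A measure of phase-space extent.} For any state $\varrho$, let $Q(\zeta)=\bra\zeta\hat U^\dagger\varrho\hat U\ket\zeta/\pi$ be its Husimi distribution in this frame. Write $\zeta=\sqrt{M/2}\,(z_1+iz_2)$, with $|z|^2=z_1^2+z_2^2$ and $z_0=1$. Fix a smooth function $0\le\vartheta\le1$ that equals 1 on $[0,1]$ and vanishes beyond 2, and define the matrix
\begin{equation}
\Gamma_{jk}(\varrho)=\int z_jz_k\,\vartheta(|z|/R)\,Q\,d^2\zeta,\qquad j,k=0,1,2 .
\end{equation}
Without the cutoff, the target at time $T$ would give
\[
\Gamma_0=\mathrm{diag}\left(1,\;1+\frac1{2M},\;1+\frac1{2M}\right).
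\]
We choose $R\ge1$ so large that, with the cutoff, it gives a matrix within $d$ of $\Gamma_0$ in operator norm. With $B=1+4R^2$, any two states satisfy
\begin{equation}\label{lip}
\Vert\Gamma(\varrho_1)-\Gamma(\varrho_2)\Vert\le B\Vert\varrho_1-\varrho_2\Vert_1 .
\end{equation}

Suppose that a state has $\Vert\Gamma-\Gamma_0\Vert\le4d$, and let $\hat x_\theta=\hat q\cos\theta+\hat p\sin\theta$. The Husimi second moment of a quadrature exceeds the true one by $1/2$, and the cutoff can only reduce it. Evaluating $\Gamma$ on the vector $(-y/\sqrt M,\cos\theta,\sin\theta)$ therefore gives, in the moving frame and for all real $y$ and $\theta$,
\begin{equation}\label{wide}
\av{(\hat x_\theta-y)^2}\ge(1-4d)(M+y^2)\ge\frac12\left(M+\frac12\right)+\frac{y^2}2 .
\end{equation}
No pure Gaussian state satisfies this, since such a state has a quadrature of variance at most $1/2$.

In the moving frame the laboratory quadratures are $\sqrt2\,\mathrm{Re}\,\beta+l_1\hat x_{\theta_1}$ and $\sqrt2\,\mathrm{Im}\,\beta+l_2\hat x_{\theta_2}$, where $l_{1,2}=|u\pm v^*|$ and $l_1^2+l_2^2=2\sigma$. Equation (\ref{wide}) thus implies, in the laboratory frame,
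\begin{equation}\label{lab}
\Var\hat q+\Var\hat p\ge\sigma\left(M+\frac12\right),\qquad2\av{\hat n}+1\ge\sigma M+|\beta|^2 .
\end{equation}

\emph{The final interval.} Let $I=1-\Tr\varrho^2$ be the impurity, and assume $2B\sqrt\eps\le d$. We call a time \emph{good} if
\begin{equation}\label{good}
I\le\frac d{2B}\qquad\mathrm{and}\qquad\Vert\Gamma(\varrho)-\Gamma_0\Vert\le3d .
\end{equation}
Let $\lambda_0\ge\lambda_1\ge\dots$ be the eigenvalues of $\varrho$, and let $\ket{\psi_0}$ be its leading eigenvector. Since $\lambda_0\ge1-I$, we have $\Vert\varrho-\ket{\psi_0}\bra{\psi_0}\Vert_1\le2I$. At a good time, Eq.~(\ref{lip}) then shows that Eqs.~(\ref{wide}) and (\ref{lab}) hold for $\ket{\psi_0}$. They also hold for the nearby state with $\av{\hat n}\le N$, so that
\begin{equation}\label{cap}
\sigma M+|\beta|^2\le3N .
\end{equation}

The Hamiltonian does not change the purity, while loss gives the known identity \cite{lee,hertz}
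\[
\dot I=\frac\kappa2\left(\Vert[\hat q,\varrho]\Vert_2^2+\Vert[\hat p,\varrho]\Vert_2^2\right)-\kappa\Tr\varrho^2 ,
\]
where $\Vert\cdot\Vert_2$ is the Hilbert--Schmidt norm. In the eigenbasis of $\varrho$,
\[
\Vert[\hat q,\varrho]\Vert_2^2=\sum_{j,k}(\lambda_j-\lambda_k)^2|q_{jk}|^2\ge2(\lambda_0-\lambda_1)^2\,\mathrm{Var}_{\psi_0}\hat q ,
\]
and likewise for $\hat p$. At good times $(\lambda_0-\lambda_1)^2\ge(1-2I)^2\ge1-4I$. Using Eq.~(\ref{lab}), $\sigma\ge1$, $M-1/2=8dM$ and $M+1/2\le2M$, we find
\begin{equation}\label{entropy}
\dot I\ge\kappa\sigma\left[(1-4I)\left(M+\frac12\right)-1\right]\ge8\kappa\sigma M(d-I)\ge4d\kappa M\sigma .
\end{equation}

The time $T$ is good, because there $I\le2\eps<d/(2B)$ and $\Vert\Gamma-\Gamma_0\Vert\le2d$. The time 0 is not good, because the leading eigenvector of a Gaussian state is Gaussian. Let $t_0>0$ be the earliest time for which all of $[t_0,T]$ is good. By Eq.~(\ref{entropy}), $I(t_0)\le I(T)$, so the first inequality in Eq.~(\ref{good}) is strict at $t_0$. By continuity the second is an equality there. With $\Sigma=\int_{t_0}^T\sigma\,dt$, we have shown that
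\begin{equation}\label{two}
\Vert\Gamma(T)-\Gamma(t_0)\Vert\ge d,\qquad\eps\ge2d\kappa M\Sigma .
\end{equation}

\emph{The speed of the distribution.} The products $\hat a^\dagger\tilde\varrho$, $\tilde\varrho\hat a$, $\hat a\tilde\varrho$ and $\tilde\varrho\hat a^\dagger$ correspond to $\zeta^*Q$, $\zeta Q$, $(\zeta+\partial_{\zeta^*})Q$ and $(\zeta^*+\partial_\zeta)Q$. In the variables $z$, each of these operations is $\sqrt M$ times the sum of a linear function and a derivative with coefficient $O(1/M)$.

In the commutator of $\tilde\varrho$ with a product of $m\le4$ ladder operators, the terms of order $M^{m/2}$ contain no derivative and cancel. In the remaining terms we integrate by parts onto the smooth, compactly supported functions that define $\Gamma$. Since $Q$ is a probability density, the commutator contributes at most a constant times $M^{m/2-1}$ to $\dot\Gamma$. The same cancellation occurs in the dissipator, with $m=2$.

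Each factor $\hat A$ in Eq.~(\ref{frame}) has coefficients bounded by $\sqrt\sigma$. On $[t_0,T]$, Eq.~(\ref{cap}) therefore gives
\begin{eqnarray}
\Vert\dot\Gamma\Vert&\le&C_R'\left[\chi\left(\sigma^2M+|\beta|\sigma^{3/2}M^{1/2}+|\beta|^2\sigma\right)+\kappa\sigma\right]\nonumber\\
&\le&C_R(\chi N+\kappa)\sigma,
\end{eqnarray}
with constants that depend only on $R$.

Equation (\ref{two}) now yields $d\le C_R(\chi N+\kappa)\Sigma$ and $\kappa\Sigma\le\eps/d$. If $\eps\le d^2/(2C_R)$, it follows that $\Sigma\ge d/(2C_R\chi N)$. We insert this into Eq.~(\ref{two}) and into the bound $\Sigma\le3NT/M$, which follows from Eq.~(\ref{cap}). The outcome is
\begin{equation}
\eps\ge\frac{d^2}{C_R}\,\frac{\kappa M}{\chi N},\qquad T\ge\frac d{6C_R}\,\frac M{\chi N^2}.
\end{equation}

\emph{Application to cats.} The quantities $M$, $d$ and $R$ do not depend on $r$, so we set $r=0$. Parity-conserving observables have the same expectation in $\hat K\ket\alpha$ as in $\ket\alpha$, while $\av{\hat q}=0$ and $\av{\hat p}=-\sqrt2\,\alpha e^{-2\alpha^2}$. The covariance matrix is diagonal, and for $\alpha\ge1$
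\[
4M^2=(1+4\alpha^2)\left(1-4\alpha^2e^{-4\alpha^2}\right)\ge4\alpha^2 ,
\]
because $x(1+x)e^{-x}<1$ for $x\ge4$. Hence $M\ge\alpha$ and $d\ge1/16$.

Moreover, $\av{\hat q^4}\le3(\Var\hat q)^2$, $\av{\hat p^4}=3/4$, $|\av{\hat p}|<1/5$ and $\Var\hat p>2/5$. The fourth central moments of both quadratures, divided by their squared variances, are thus bounded independently of $\alpha$. Each Husimi marginal only adds a Gaussian of variance $1/2$, so $\int|z|^4Q\,d^2\zeta$ is bounded as well. The cutoff changes $\Gamma$ by at most $2R^{-2}\int|z|^4Q\,d^2\zeta$. One value of $R$ therefore serves all cats with $\alpha\ge1$, which completes the proof of our last result.

\begin{result}\label{res:lower}
For every pure non-Gaussian state $\ket\Psi$ of finite energy there is a constant $c>0$ such that any protocol that prepares it from a Gaussian state, with error $\eps\le c$ and $N$ photons, satisfies
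\begin{equation}\label{res3}
\eps\ge c\,\frac{\kappa M}{\chi N},\qquad T\ge c\,\frac M{\chi N^2}.
\end{equation}
For the cats $\ket{\Psi_{\alpha,r}}$ with $\alpha\ge1$, one has $M\ge\alpha$, and $c$ can be chosen independently of $\alpha$ and $r$.
\end{result}

\section{Conclusions}\label{sect:conc}

Results \ref{res:large} and \ref{res:lower} prove Eq.~(\ref{main}) for $\alpha\ge1$, $\eps\le c$ and $\kappa/\chi\ge\sqrt{\alpha\eps}$, provided the photon number of the target itself does not exceed the upper bound. For any given target and error, the last two conditions hold once the nonlinearity is weak enough. The exponents of $\kappa/\chi$, $\alpha$ and $\eps$ in the photon cost are thus determined. Under the hypotheses of Result \ref{res:large}, the shortest preparation time at a fixed small error is likewise $\alpha^{1+o(1)}/(\chi N^2)$, in place of the time $\pi/(2\chi)$ of Ref.~\cite{source}.

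For a cat of fixed size, three frequency steps already attain both limits up to constant factors as $N$ grows, under a strict bound on the mean photon number. The $N^{-1}$ error scaling offered by squeezing is therefore the best possible in this system.

The model has a single mode, a pure Kerr nonlinearity, Markovian loss and controls of unrestricted strength. It excludes ancillas and measurements, so measurement-based schemes \cite{yanagimoto2,yung} are not subject to Eq.~(\ref{res3}). We have not evaluated $c$ or $C_\eta$, and the construction of Section \ref{sect:large} establishes a scaling law and is not optimized for experiment. Whether the factor $(\alpha/\eps)^\eta$ can be removed remains open.

\end{document}
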